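# A Laman theorem for every phase: ultrarigidity and rotational symmetry in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infinitesimal motions of a periodic or rotationally symmetric framework split according to the characters, or phases, of its symmetry group. We determine the generic rigidity matroid of every phase in the plane. This characterizes generic infinitesimal ultrarigidity for any number of edge orbits and gives a deterministic polynomial-time test, solving two problems of Malestein and Theran in dimension two. It also characterizes symmetry-generic infinitesimal rigidity for every finite rotation group acting freely on the vertices, proving the conjectured counts for all odd orders and supplying the missing conditions for even orders. Finally, we show that a generically ultrarigid graph need not have any nonempty open set of ultrarigid realizations.

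## 1. Introduction

### 1.1 Previous results

Laman-type theorems for motions that *preserve* a translational or rotational symmetry are known [MT13, MT15, Ro]. The other phases have been understood only in special cases.

**Periodic frameworks.** A periodic framework is *infinitesimally ultrarigid* if it is infinitesimally rigid, with flexible lattice, with respect to every finite-index sublattice. The notion is due to Borcea and Streinu, who built examples from pseudo-triangulations [BS].

Malestein and Theran [MT] characterized generic infinitesimal ultrarigidity in the plane when the number of edge orbits is the least possible. Their flexible-lattice algorithm is exponential in the bit length of the input. They asked for the matroid of each phase (Problem 2), for a characterization with any number of edges (Problem 3), and whether the ultrarigid realizations contain an open set (Question 1). For a fixed lattice, Connelly, Shen and Smith [CSS] had found a one-parameter family in which ultrarigid and ultraflexible frameworks are both dense.

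**Rotations.** For rotation groups of order $k$, Schulze and Tanigawa [ST] settled $k=2,3$, and Ikeshita and Tanigawa [I, IT] settled odd $k<1000$. La Porta and Schulze [LS2] allowed a joint at the centre and treated $k=4,6$ (but see Example 3 below). The same counts were conjectured to work for all odd $k$ [LS1, §8]. They fail for even $k\ge8$ [LS2], where no characterization was known.

### 1.2 Setting

We treat two cases together.

- **(T)** $\Gamma=\mathbb Z^2$ acts by translations. Put $\chi=1$.
- **(R)** $\Gamma=\mathbb Z/k$, $k\ge2$, acts by rotations. Put $\chi(g)=e^{2\pi \mathrm ig/k}$.

The action on vertices is free. A symmetric graph is then the cover of a finite *gain graph* $G$. An edge $e=(i,j,g)$ of $G$ lifts to the edges joining $(i,h)$ to $(j,h+g)$, for $h\in\Gamma$. Loops have nonzero gain. We freely reverse edges and *switch*, that is, change orbit representatives.

A subgraph $F$ has $|F|$ edges, $n(F)$ vertices and $c(F)$ components. It is *balanced* if all its cycles have gain $0$. For a character $\psi$, it is *$\psi$-balanced* if $\psi$ equals $1$ on all its cycle gains. Put $b_\psi(F)=1$ in that case, and $b_\psi(F)=0$ otherwise.

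Use coordinates $x=X+\mathrm iY$ and $y=X-\mathrm iY$, so that squared length is $xy$. The vertex $(i,g)$ has position
$$(\chi(g)x_i+\xi(g),\ \bar\chi(g)y_i+\eta(g)).$$
In (T), the homomorphisms $\xi,\eta$ describe the lattice. In (R) they are zero.

Let $\omega:\Gamma\to S^1$ be a character. A motion of phase $\omega$ gives $(i,g)$ the velocity $\omega(g)(\chi(g)u_i,\bar\chi(g)v_i)$. The edge $e=(i,j,g)$ imposes the equation
$$y_eu_e+x_ev_e=0,\tag{1}$$
where
$$\begin{aligned}x_e&=\chi(g)x_j+\xi(g)-x_i,& u_e&=\omega\chi(g)u_j-u_i,\\ y_e&=\bar\chi(g)y_j+\eta(g)-y_i,& v_e&=\omega\bar\chi(g)v_j-v_i.\end{aligned}$$
Treat the $x_i,y_i$ and the coefficients of $\xi,\eta$ as indeterminates. Let $M_\omega$ be the row matroid of (1).

### 1.3 Results

A *strand* for $e=(i,j,g)$ is a gain graph on $i$, $j$ and some new *interior* vertices, with the following property. One can choose a lift of each interior vertex so that every edge lifts to an edge among these lifts and the two *terminals* $(i,0)$ and $(j,g)$. The edge $e$ is itself a strand.

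An *inflation* of a gain graph, called its *core*, replaces each edge by a strand, with disjoint interiors. An inflation of an inflation is again an inflation.

The following graphs are called *exceptional* for $\omega$.

- **(T1)** *Sliding graphs.* The non-loop edges form an $\omega$-balanced graph, and all loop gains are parallel.
- **(T2)** *Resonant graphs.* There are two vertices and four edges $(1,2,g+a_s\alpha)$, with $\alpha\in\mathbb Z^2$ and $a_0,\dots,a_3\in\mathbb Z$. The numbers $\omega(\alpha)^{a_s}$ are distinct and have the same cross-ratio as the $a_s$.
- **(R1)** The $\omega$-balanced graphs.
- **(R2)** One-vertex graphs for which the vectors $(\omega\chi(g)-1,\ \chi(g)-\omega(g))$, over all loop gains $g$, span at most a line.
- **(R3)** *Necklaces.* Here $k$ is even and $\omega(k/2)=1$. Take a cycle of odd length at least $3$ on whose gain $\omega=-1$, and give each edge $(i,j,g)$ a twin $(i,j,g+k/2)$.

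**Theorem 1.** *In cases (T) and (R), for every character $\omega$, a gain graph is independent in $M_\omega$ if and only if every subgraph $F$ with at least one edge satisfies:*

1. *$|F|\le 2n(F)-3$ if $F$ is balanced;*
2. *$|F|\le 2n(F)-b_{\omega\chi}(F)-b_{\omega\bar\chi}(F)$;*
3. *$|F|\le 2n(F)-1$ if $F$ is an inflation of an exceptional graph.*

In case (T), this determines the wave vectors at which every realization has a rigid unit mode in the sense of [P].

Resonant graphs turn out not to exist when $\omega$ has finite order. The counts in (T) then depend only on $K=\ker\omega$, and we call a graph satisfying them *$K$-sparse*. The bounds are $2n-3$ for balanced subgraphs, $2n-2$ when all cycle gains lie in $K$, $2n-1$ for inflations of sliding graphs, and $2n$ in general.

Put
$$r(F)=n(F)-c(F)+\beta(F).$$
Here $\beta(F)$ is the dimension of the span of the cycle gains in (T), and the number of unbalanced components in (R). In (T), a graph is *colored-Laman* if it has $2n+1$ edges and $|F|\le 2r(F)-1$ for all nonempty edge sets $F$.

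**Theorem 2.** *Let $G$ be a $\mathbb Z^2$-gain graph with $n$ vertices and any number of edges. A realization whose vertex and lattice coordinates are algebraically independent over $\mathbb Q$ is infinitesimally ultrarigid if and only if*

- *(a) $G$ has a spanning colored-Laman subgraph, and*
- *(b) for every subgroup $K<\mathbb Z^2$ of prime index, $G$ has a $K$-sparse subgraph with $2n$ edges.*

*These conditions can be decided deterministically in time polynomial in the bit length of $G$.*

For a fixed lattice or fixed area, only (a) changes. It becomes ordinary periodic rigidity in that model [MT, §2].

**Theorem 3.** *Let $k\ge2$, and let $G$ be a $\mathbb Z/k$-gain graph with $n$ vertices. A symmetry-generic realization of its cover is infinitesimally rigid if and only if, for every $\omega$, some set of*
$$2n-[\omega=1]-[\omega=\chi]-[\omega=\bar\chi]$$
*edges satisfies the counts of Theorem 1. For odd $k$, count 3 is needed only for $\omega$-balanced graphs and for strands of a single loop.*

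Connected unbalanced strands of a loop are the *near-balanced* graphs of [IT]. So for odd $k$ these are exactly the conjectured counts [IT, Example 5].

**Theorem 4.** *There is a generically infinitesimally ultrarigid graph, with two vertex orbits and five edge orbits, for which the realizations that are not infinitesimally ultrarigid are dense among all realizations.*

The following examples illustrate the new conditions.

1. Take one vertex with loops $(1,0),(3,0),(0,1),(2,1)$. This graph satisfies (a), and it satisfies (b) if count 3 is omitted. It is not ultrarigid, because the two gains outside $2\mathbb Z\times\mathbb Z$ are parallel.
2. The gains $0,2\alpha,3\alpha,5\alpha$ are resonant when $\zeta=\omega(\alpha)$ satisfies $\zeta+\zeta^{-1}=-7/4$. Both cross-ratios equal $4/9$.
3. For $k=4$, take a doubled triangle with gains $\{0,2\},\{0,2\},\{1,3\}$. It meets the counts of [IT, Example 5], but it is a necklace for $\omega=\chi^2$. Its cover is therefore infinitesimally flexible. Thus the order-four characterization in [LS2] appears to require the necklace condition as well.

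All our results concern infinitesimal rigidity. The problem on finite motions in [MT] is not addressed.

**Method.** A generic stress, multiplied edge by edge by the angular velocities of a flex, is a stress of the symmetry-preserving system. This reduces Theorem 1 to graphs that are circuits of both systems. For such a graph two determinants define the same hypersurface, and Loewy's theorem on principal minors applies. The coordinates $x,y$ are used as in Bernstein's treatment of forced symmetry [B].

## 2. Linear algebra

Consider any system (1) indexed by a finite set $E$. The $x_e,y_e,u_e,v_e$ may be any complex linear forms in four separate sets of variables, with $x_e,y_e\ne0$. Let $V_1,V_2,W_1,W_2\subseteq\mathbb C^E$ be the images of these four families of forms. We work over $\mathbb K=\mathbb C(x,y)$.

A *flex* is a solution of (1), and a *stress* is a linear dependence among the rows. The *spin* of a flex is the vector
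$$\theta_e=u_e/x_e=-v_e/y_e.$$
If $\Theta$ is the space of spins, then
$$\operatorname{rank}=\dim W_1+\dim W_2-\dim\Theta.\tag{2}$$

The *forced system* is obtained by using the forms $x_e,y_e$ in place of the forms $u_e,v_e$. Denote its matroid by $M_*$. For gain graphs it describes symmetry-preserving motions, with a flexible lattice in (T).

**Lemma 2.1.** *If $s$ is a stress and $\theta$ is a spin, then $s\theta=(s_e\theta_e)_e$ is a forced stress.*

*Proof.* Let $(u,v)$ be the flex, and differentiate (1) with respect to one of the $x$-variables:
$$(\partial x_e)v_e+y_e\,u_e(\partial u)+x_e\,v_e(\partial v)=0.$$
Multiply by $s_e$ and sum. The last two terms disappear because $s$ is a stress. Hence $\sum s_e\theta_ey_e\,\partial x_e=0$. Similarly, $\sum s_e\theta_ex_e\,\partial y_e=0$ for each $y$-variable. These are the equations of a forced stress. ∎

For gain graphs, the projections of $V_1$ and $V_2$ to $\mathbb C^F$ both have dimension $r(F)$. The next lemma is known [LY, MT13, B].

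**Lemma 2.2.** *A nonempty independent set $F$ of $M_*$ has $|F|\le2r(F)-1$. A circuit of $M_*$ has $|F|=2r(F)$.*

*Proof.* The forced system has the constant spin $1$, so (2) gives the first claim. On a circuit the stress is unique up to scale and nowhere zero. By Lemma 2.1 every spin is then constant, so the rank is $2r(F)-1$. ∎

### Sliders

For the induction we allow generalized loops, called *sliders*. A slider at $i$ has the following forms $(x_e,y_e,u_e,v_e)$.

- In (T), they are $(\xi(\alpha),\eta(\alpha),u_i,v_i)$ with $0\ne\alpha\in\mathbb C^2$. The slider counts as a cycle of gain $\alpha$, and its *type* is the line $\mathbb C\alpha$.
- In (R), they are $(x_i,y_i,\tau u_i,v_i)$ with $\tau\in\mathbb C^*$. The slider counts as an unbalanced cycle, and its *type* is $\tau$.

The formula for $r$ remains valid, with spans taken over $\mathbb C$. Strands contain no sliders, and inflation leaves sliders unchanged.

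Rescaling the four forms of an edge by nonzero constants $(\lambda,\mu,\nu\lambda,\nu\mu)$ changes neither matroid. An ordinary loop whose forms $u_e,v_e$ are both nonzero is a rescaled slider.

In (R), the row of a loop with gain $g$ is a nonzero multiple of
$$(\omega\chi(g)-1)\,y_iu_i+(\chi(g)-\omega(g))\,x_iv_i.\tag{3}$$
The two coefficients differ by $(\omega(g)-1)(\chi(g)+1)$. If $\chi(g)=-1$ and $\omega(g)\ne1$, the row is zero. Hence **an ordinary loop of type $1$ has $\omega(g)=1$.**

### Double circuits

A *double circuit* is a graph $C$, possibly with sliders, that has $n$ vertices and $2n$ edges, is a circuit of both $M_\omega$ and $M_*$, and has a flex with nonzero spin.

Such a graph is connected, and its spin is nowhere zero by Lemma 2.1. By (2) and Lemma 2.2, all four spaces $V_i,W_i$ have dimension $n$. In particular $\beta(C)=1$, and every nonempty proper subset $F$ satisfies
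$$|F|\le2r(F)-1\le2n(F)-1.\tag{4}$$
Call $F$ *tight* if $|F|=2r(F)-1$.

We use the following theorem. Here $A[X,Y]$ is the submatrix with rows $X$ and columns $Y$.

**Loewy's theorem** ([Lo]; see also [CGGR, §1]). *Let $A,A'$ be square matrices of order at least $4$ with equal corresponding principal minors. Suppose $A[X,Y]\neq0$ for every partition of the indices into nonempty sets $X,Y$. Suppose also that no partition with $|X|,|Y|\ge2$ has both $A[X,Y]$ and $A[Y,X]$ of rank one. Then $A'$ or its transpose equals $DAD^{-1}$ for an invertible diagonal matrix $D$.*

**Lemma 2.3.** *Let $C$ be a double circuit with $n\ge2$. Suppose its edges have no partition into two tight sets of size at least $2$. Then there is a nowhere-zero constant vector $c$ such that either*

- *(I) $cV_1=W_1$ and $cV_2=W_2$, or*
- *(II) $cV_1\perp W_2$ and $cV_2\perp W_1$.*

*Products are coordinatewise, and $\perp$ refers to the standard bilinear form.*

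*Proof.* Put $z_e=x_e/y_e$. Up to scaling rows and columns, the Jacobian of $z$ is the forced matrix. So a set of the $z_e$ is algebraically independent exactly when it is independent in $M_*$. The relations among all the $z_e$ are therefore generated by one irreducible polynomial $Q(Z)$, which involves every variable.

Represent the four spaces by $2n\times n$ basis matrices. With $Z=\operatorname{diag}(Z_e)$, put
$$P_V=\det[V_1\mid ZV_2],\qquad P_W=\det[W_1\mid ZW_2].$$
Both polynomials vanish at $z$ and have degree at most one in each variable.

At $z$ the second matrix has corank one. Its adjugate is a nonzero multiple of the product of its right and left kernel vectors. So $\partial P_W/\partial Z_e$ at $z$ is a nonzero multiple of $s_ey_ev_e\ne0$, where $s$ is the stress. Thus $P_W\ne0$, and likewise $P_V\neq0$. It follows that both are nonzero constant multiples of $Q$.

Choose a monomial occurring in $Q$. By Laplace expansion, it gives a partition $B\sqcup B'$ of the edges for which we may take
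$$V_1=\binom{I}{A_1},\quad V_2=\binom{A_2}{I},\quad W_1=\binom{I}{A_1'},\quad W_2=\binom{A_2'}{I}.$$
Put $A=\begin{pmatrix}0&A_2\\A_1&0\end{pmatrix}$, and define $A'$ in the same way. Then
$$P_V=\det Z_B\cdot\det\big(\operatorname{diag}(Z_B^{-1},Z_{B'})+A\big),$$
and similarly for $P_W$. In both polynomials $\prod_{e\in B'}Z_e$ has coefficient $1$. Hence $P_V=P_W$, and $A,A'$ have equal principal minors.

For any partition $X\sqcup Y$ of the edges,
$$\operatorname{rank}A[X,Y]=(r(X)-|X\cap B|)+(r(X)-|X\cap B'|)=2r(X)-|X|.$$
By (4) and the hypothesis, Loewy's theorem applies. If $A'=DAD^{-1}$, then (I) holds with $c$ the diagonal of $D$. If $A'^{\mathsf T}=DAD^{-1}$, then $DV_1$ and $DV_2$ are spanned by $\binom{I}{A_2'^{\mathsf T}}$ and $\binom{A_1'^{\mathsf T}}{I}$. Changing the sign of $D$ on $B'$ gives (II). ∎

## 3. Strands, necessity and mechanisms

An infinitesimal isometry of the plane has the form $(u,v)=(\theta x+a,\,-\theta y+b)$.

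**Lemma 3.1.** *Let $N$ be a strand for $e$ with $m$ interior vertices, and let $Y$ be a graph avoiding its interior. The following hold in both systems.*

- *(a) Every flex of $Y+e$ extends to $Y\cup N$.*
- *(b) If $N$ is independent, then $|N|\le2m+1$. If equality holds, every flex is an infinitesimal isometry on the lifted strand. In that case the flexes of $Y\cup N$ and $Y+e$ correspond bijectively, and their stress spaces have equal dimension.*

*Proof.* Terminal velocities that satisfy the equation of $e$ extend to a unique infinitesimal isometry. This proves (a).

If $N$ is independent, so are the rows of the ordinary rigidity matrix of its lift. The lift has $m+2$ vertices, so $|N|\le2(m+2)-3$. Equality leaves only the isometries as flexes. The remaining claims follow by counting dimensions. ∎

**Necessity in Theorem 1.** A balanced graph has the three isometries as flexes. An $\omega\chi$-balanced graph has a flex with $u\neq0$, $v=0$ and all $u_e=0$. The same holds for $\omega\bar\chi$ with $u,v$ exchanged. This gives counts 1 and 2.

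For count 3, Lemma 3.1(a) shows that it suffices to find a nonzero flex of each exceptional graph.

For (T1) and (R1), choose $\mu_i\ne0$ with $\mu_i=\omega(g)\mu_j$ on all non-loop edges. For (T1), take $(u_i,v_i)=\mu_i(\xi(\alpha),-\eta(\alpha))$, where $\alpha$ is the direction of the loops. For (R1), take $(u_i,v_i)=\mu_i(x_i,-y_i)$.

For (R2), the rank is at most one by (3).

For (R3), put $\rho_i=y_iu_i+x_iv_i$. The rows of $(i,j,g)$ and its twin sum to $2(\rho_i+\omega(g)\rho_j)$. These $n$ forms are dependent, because $\prod(-\omega(g))=1$ around the cycle. So the $2n$ rows have rank less than $2n$.

For (T2), switch so that $g=0$. Put $\zeta=\omega(\alpha)$ and use the velocity coordinates
$$A_j=(y_2-y_1)u_j+(x_2-x_1)v_j,\qquad B_j=\eta(\alpha)u_j+\xi(\alpha)v_j.$$
The edge $(1,2,a\alpha)$ has the equation
$$\zeta^a(A_2+aB_2)=A_1+aB_1.\tag{5}$$
A Möbius map sending each $a_s$ to $\zeta^{a_s}$ gives a flex. ∎

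A *mechanism* is a connected graph $H$ with $2n(H)-1$ edges, independent in both matroids, whose flex has nowhere-zero spin. This flex is unique up to scale.

**Lemma 3.2.** *Let $H$ be a mechanism with flex $(u,v)$.*

- *(a) The $u_i\in\mathbb K$ are linearly independent over $\mathbb C$, and so are the $v_i$.*
- *(b) Let $H'$ be another mechanism. Suppose it meets $H$ in exactly one vertex $i=i'$ or, in case (T), is disjoint from $H$. If the velocities of $H$ at $i$ and of $H'$ at $i'$ are proportional, then they satisfy the equations of sliders of the same type.*
- *(c) Suppose $H$ lies in a circuit of $M_\omega$ and meets the other edges only at $i$. If its flex satisfies a slider $\ell$ at $i$, then $H+\ell$ is a double circuit.*

*Proof.* (a) Suppose $\phi(u)=0$ for a nonzero constant form $\phi$. Adjoin an element $e$ with $u_e=\phi$, $v_e=0$ and any nonzero $x_e,y_e$. The resulting square system has a nonzero flex, and hence a nonzero stress $s$.

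Since $\theta_e=0$, the forced stress $s\theta$ is supported on $H$, so it vanishes. Then $s$ is supported on $e$, whose row is nonzero. This is a contradiction. The proof for $v$ is the same.

(b) By (a), the velocity satisfies the slider equation for a unique type with coefficients in $\mathbb K$. This type is a rational function of the variables of $H$, and also of those of $H'$. So it depends only on $\xi,\eta$ and the position of the shared vertex, if there is one.

In (T), the type is unchanged by affine maps of the configuration, since $(v_i,u_i)$ transforms by the inverse transpose. In (R), it is unchanged by $(x,y,u,v)\mapsto(\lambda x,\mu y,\lambda u,\mu v)$. In each case the group has a dense orbit on the shared variables. So the type is constant.

(c) Combine the rows of $H$ using the stress of the circuit. The result is a nonzero form in $u_i,v_i$ alone, and it vanishes on the flex. It is therefore a multiple of the row of $\ell$. Thus $H+\ell$ has a nowhere-zero stress.

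By (a), $\theta_\ell\neq0$. Lemma 2.1 then gives a nowhere-zero forced stress. Since $H$ is independent in both matroids, $H+\ell$ is a circuit of both. ∎

## 4. Classification of double circuits

**Proposition 4.1.** *Every double circuit $C$ belongs to one of the following classes.*

- **(A)** *Inflations of a one-vertex graph whose rows are nonzero and proportional.*
- **(B)** *In case (R), graphs whose sliders have type $1$ and whose other edges form an $\omega$-balanced graph.*
- **(C)** *Inflations of a resonant graph or a necklace.*

*Proof.* We use induction on $n$. If $n=1$, then $C$ is in (A). Let $n\ge2$. By (4), parallel edges have distinct gains and each vertex has at most one loop. In (T), there is at most one loop in total.

An inflation of a single loop is in (A). Indeed, if the row of that loop were zero, $C$ would have two independent flexes.

**Step 1: strands.** Suppose $C$ contains a strand $N\ne C$, for an edge $e$, with $m\ge1$ interior vertices that meet no other edge. Let $Y$ consist of the other edges.

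By (4), $|Y|\le2(n-m)-1$, so $|N|=2m+1$. Apply Lemma 3.1(b) to $Y$ and its subsets. It shows that $Y+e$ is a double circuit with fewer vertices. The three classes are closed under inflation, so we are done. From now on, assume there is no such strand.

**Step 2: cut vertices.** Suppose $C=X\cup Y$, where the edge-disjoint graphs $X,Y$ share exactly one vertex $w$ and each has at least two vertices. By (4), both are mechanisms. By Lemma 3.2, there is a slider $\ell$ at $w$ such that $X+\ell$ and $Y+\ell$ are double circuits.

Apply induction to these graphs. They contain a slider, so neither is in (C), and in class (A) the core vertex must be $w$. If both are in (A), so is $C$. Otherwise $\ell$ has type $1$. By the remark after (3), a graph in (A) containing $\ell$ is then also in (B). Hence $C$ is in (B).

From now on, assume that $C-w$ is connected for every vertex $w$.

**Step 3: tight partitions.** Suppose $C=X\sqcup Y$, with both edge sets tight and of size at least $2$. Their sizes are odd, hence at least $3$, and $r(X)+r(Y)=n+1$.

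A tight set is connected whenever $r$ is additive over its components. This holds for all sets in (R), and for balanced sets in (T). So $\beta(X),\beta(Y)\in\{0,1\}$.

Form a connected bipartite multigraph whose nodes are the components of $X$ and of $Y$, with one edge for each shared vertex. It has
$$n(X)+n(Y)-n=c(X)+c(Y)+1-\beta(X)-\beta(Y)$$
edges, so its cycle rank is $2-\beta(X)-\beta(Y)$. By Step 2, a leaf must be a component consisting of one loop. This can occur only in (T), and at most once. So the multigraph is not a tree, and we may assume $X$ is balanced. Switch its gains to zero.

*Suppose $Y$ is unbalanced.* Then one component $Y'$ of $Y$ meets $X$ in two vertices, and $X$ is a strand for an edge $e$ between them. Step 1 excludes $Y=Y'$. So we are in (T), and $Y=Y'+\ell$ for a loop $\ell$ at an interior vertex $w$ of $X$.

The flex space of $C-\ell$ is one-dimensional. By Lemma 3.1, so is that of $Y'+e$. Scale the flex so that its values on $Y'$ do not involve $x_w,y_w$. On $X$ it is then an isometry whose coefficients $\theta\ne0,a,b$ do not involve $x_w,y_w$. The equation of $\ell$ reads
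$$\eta(\alpha)(\theta x_w+a)+\xi(\alpha)(-\theta y_w+b)=0,$$
which is impossible.

*Suppose $Y$ is balanced.* Then $X$ and $Y$ share three vertices $1,2,3$. Take lifts of $X$ and $Y$ containing $(i,0)$ and $(i,g_i)$, respectively. The flex is an isometry on each lift, with nonzero spins $\theta_X,\theta_Y$. With $\psi_i=\omega\chi(g_i)$, we get
$$\psi_i(\theta_Xx_i+a)=\theta_Y(\chi(g_i)x_i+\xi(g_i))+a'\qquad(i=1,2,3).$$
The $\psi_i$ are not all equal, since $\dim W_1=n$. Put $\lambda_i=\psi_{i+1}-\psi_{i+2}$, with indices modulo $3$. Eliminating $a$ and $a'$ gives
$$\theta_X\sum\lambda_i\psi_ix_i=\theta_Y\sum\lambda_i(\chi(g_i)x_i+\xi(g_i)).$$
So $\theta_X/\theta_Y$ depends only on the $x$-variables. By symmetry it depends only on the $y$-variables, so it is constant. Comparing coefficients shows that $\omega(g_i)$ is constant on the support of $\lambda$, and that $\sum\lambda_i\xi(g_i)=0$.

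If no $\lambda_i$ vanishes, then $C$ is $\omega$-balanced. This gives (B) in (R), and contradicts $\dim W_1=n$ in (T).

Otherwise, say $\lambda_3=0$. Then $\psi_1=\psi_2$, $\omega(g_1)=\omega(g_2)$ and $\xi(g_1)=\xi(g_2)$. Hence $g_1=g_2\ne g_3$. After translation, the two lifts agree at vertices $1$ and $2$. So $C$ is a strand for a loop at vertex $3$, and is in (A).

We may now assume that Lemma 2.3 applies.

**Step 4: two vertices in (T).** After switching, the non-loop edges have the equations (5). No three values $\zeta^a$ coincide, since the corresponding three rows would be dependent.

Suppose there is a loop, say at vertex $2$. Then $B_2=0$, and $A_2\zeta^a=A_1+aB_1$ for three distinct integers $a$. A line meets a circle in at most two points, so $B_1=0$. Then the three values $\zeta^a$ coincide, a contradiction.

So there are four non-loop edges. Choose a nonzero complex solution of (5). If $A_1B_2-A_2B_1=0$, at least three values $\zeta^a$ coincide. Hence (5) defines a Möbius map, and $C$ is resonant.

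**Notation for the remaining steps.** Regard every loop as a slider. Let $\delta_i,\delta_i',\varepsilon_i,\varepsilon_i'$ be the coefficient vectors of $x_i,y_i,u_i,v_i$. They lie in $V_1,V_2,W_1,W_2$, respectively, and their entries at an edge meeting $i$ are as follows.

| Edge | $\delta_i$ | $\delta_i'$ | $\varepsilon_i$ | $\varepsilon_i'$ |
|---|---|---|---|---|
| leaving $i$ | $-1$ | $-1$ | $-1$ | $-1$ |
| entering $i$ with gain $g$ | $\chi(g)$ | $\bar\chi(g)$ | $\omega\chi(g)$ | $\omega\bar\chi(g)$ |
| slider in (T) | $0$ | $0$ | $1$ | $1$ |
| slider in (R) | $1$ | $1$ | $\tau$ | $1$ |

Write $\chi_e,\omega_e$ for the values on the gain of $e$. Switching and reversing edges only rescale the entries of the vector $c$ in Lemma 2.3.

**Step 5: alternative (I).** If $C-i$ is unbalanced, then $r(C-i)=n-1$. The vectors of $V_1$ vanishing on $C-i$ are then the multiples of $\delta_i$, and similarly for $V_2$. Hence
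$$\varepsilon_i=\mu_i\,c\,\delta_i,\qquad \varepsilon_i'=\mu_i\,c\,\delta_i'.\tag{6}$$
The two scalars are equal and nonzero, as one sees on a non-loop edge at $i$.

Suppose every $C-i$ is unbalanced. Then $\mu_j=\omega(g)\mu_i$ on each non-loop edge $(i,j,g)$, so these edges form an $\omega$-balanced graph. In (R), equation (6) gives every loop type $1$, so $C$ is in (B). In (T), it excludes loops, which contradicts $\dim W_1=n$.

Now suppose $C-w$ is balanced. Switch its gains to zero. Let $S$ be the set of non-loop edges at $w$, directed towards $w$. We claim that $c$ is constant on all non-loop edges.

- Let $n\ge3$. Suppose $C-i$ were balanced for some $i\ne w$. The edges meeting a component of $C-\{i,w\}$ would form a balanced strand, contrary to Step 1. So (6) holds at every $i\ne w$, and $c$ is constant on the edges at each such $i$. The claim follows because $C-w$ is connected.
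- Let $n=2$. By Step 4 we are in (R), and $|S|\ge3$. Apply (I) to $\varepsilon_i,\varepsilon_i'$ for the other vertex $i$. On $S$, the vector $c^{-1}$ lies in $\langle1,\chi\rangle\cap\langle1,\bar\chi\rangle$. This intersection is $\langle1\rangle$, by the Vandermonde determinant.

Restrict to $S$ the vectors of $V_1$ and of $W_1$ that vanish on $C-w$. The claim gives
$$\langle 1,t\rangle=\langle1,\omega\chi\rangle\quad\text{on }S.$$
Here $t_e=\chi_e$ in (R). In (T), the gains on $S$ are written as $g+t_e\alpha$ with $t_e\in\mathbb Z$.

If $S$ has at most two distinct gains, the non-loop edges form a strand for a loop at $w$. By Step 1 this strand is all of $C$, which is therefore in (A).

If $S$ has at least three distinct gains, write $\omega_e\chi_e=a+bt_e$ with $b\ne0$. In (T), this puts three collinear points on a circle, which is impossible. In (R), the circles $a+bS^1$ and $S^1$ share three points, so $a=0$ and $\omega_e$ is constant on $S$. The non-loop edges are thus $\omega$-balanced. If there is a loop $\ell$, the unique flex of $C-\ell$ is the flex $\mu_i(x_i,-y_i)$ from Section 3. It satisfies $\ell$, so $\ell$ has type $1$. Hence $C$ is in (B).

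**Step 6: alternative (II).** For adjacent vertices $i\ne j$, direct all edges between them from $i$ to $j$. Pairing the vectors at $i$ with those at $j$ gives the following sums over these edges:
$$\sum c_e\chi_e=\sum c_e\bar\chi_e=\sum c_e\omega_e\chi_e=\sum c_e\omega_e\bar\chi_e=0.\tag{7}$$
So there are at least two such edges. If there are exactly two, $e$ and $f$, then $\omega_e=\omega_f$ and $\chi_e^2=\chi_f^2$.

In (R), also pair $\delta_i$ with $\varepsilon_i'$ and $\delta_i'$ with $\varepsilon_i$. Subtracting the two equations shows that every loop has type $1$. At a vertex without a loop we get
$$\sum_{e\text{ leaving }i}c_e+\sum_{e\text{ entering }i}c_e\omega_e=0.\tag{8}$$

Let $n=2$, so that we are in (R). If there are two loops, (7) gives (B). Otherwise, direct the non-loop edges away from a vertex without a loop. On these edges, $c$ annihilates $1,\chi,\bar\chi$. This requires four edges, so there are no loops. By (7) and (8), $c\omega$ annihilates the same three independent vectors. Hence $\omega_e$ is constant, and $C$ is in (B).

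Let $n\ge3$. The underlying simple graph is $2$-connected, and each adjacent pair carries at least two of the $2n$ edges. So $C$ is a doubled cycle.

In (T), twins $e,f$ have $u_e=u_f$ and $v_e=v_f$. Since the spin is nowhere zero, this gives $x_e/x_f=y_e/y_f$, which is false.

In (R), twins have $\chi_f=-\chi_e$ and $c_f=c_e$, and $\omega(k/2)=1$. Direct the cycle consistently. Then (8) gives $\prod(-\omega_e)=1$ around it. So $C$ is $\omega$-balanced if $n$ is even, and is a necklace if $n$ is odd. ∎

## 5. Sufficiency in Theorem 1

Let $C$ be a circuit of $M_\omega$ without sliders, and let $s$ be its stress. It is connected. We show that $C$ itself violates a count.

On balanced graphs, $M_\omega$ and $M_*$ agree. So if $C$ is balanced, Lemma 2.2 gives $|C|=2n(C)-2$, violating count 1. If every spin is zero, then $C$ violates count 2, by (2). If $C$ is a double circuit, it violates count 3, by Proposition 4.1.

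Assume then that $C$ is unbalanced and has a flex with spin $\theta\neq0$. In particular $|C|\le2n(C)$. The support $T$ of $\theta$ is the support of the forced stress $s\theta$. We note:

$(*)$ *If $\emptyset\neq F\subseteq T$ and $|F|\ge2n(F)$, then $F=C$.*

Indeed, such an $F$ has a nonzero flex, so it is dependent.

**Case (R).** The set $T$ contains a forced circuit $F$, which is connected. It is unbalanced, since otherwise it would be a circuit of $M_\omega$. So $|F|=2n(F)$. By $(*)$, $C=F$ is a double circuit.

**Case (T).** The matroid $M_1$ is the fixed-lattice matroid. Its matrix is the forced matrix without the lattice columns, so every forced stress is an $M_1$-stress. Hence $T$ is a union of circuits of $M_1$. As above, none of them is balanced.

Let $H$ be one of these circuits. By Lemma 2.1, each $M_1$-spin on $H$ is constant. A nonzero constant spin would make the $x_e$ sum to zero around every cycle, and $H$ would be balanced. So the only $M_1$-flexes of $H$ are translations, and $|H|=2n(H)-1$. The proper subsets of $H$ are independent in $M_*$, and forced circuits have even size. Thus $H$ is independent in $M_*$.

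*Suppose two such circuits $H,H'$ share a vertex.* If they share $m$ vertices, they share at most $2m-2$ edges. So $|H\cup H'|\ge2n(H\cup H')$, and $(*)$ gives $C=H\cup H'=T$.

The $M_1$-flexes of $C$ are translations, so its $M_1$-stress space has dimension two. The forced stresses form a proper subspace, because $H$ is independent in $M_*$. This subspace contains the nowhere-zero vector $s\theta$. So $C$ is a double circuit.

*Otherwise $T$ is a vertex-disjoint union of such circuits $H_1,\dots,H_t$.* Here $t\ge2$, since $T$ is dependent in $M_*$. Each $H_j$ is therefore a mechanism. Let $R$ consist of the edges of $C$ outside $T$. On $R$ we have $u_e=v_e=0$.

Each component $D$ of $R$ meets some $H_j$. The velocities on $D$ are constant multiples of one another, and they are nonzero by Lemma 3.2(a). So $D$ is $\omega$-balanced. By the same lemma, $D$ meets each $H_j$ in at most one vertex.

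Moreover, $D$ meets at least two of the $H_j$. Otherwise it meets the rest of $C$ at a single vertex $i$. The $s$-combination of its rows then involves only $u_i,v_i$. It vanishes on the two flexes of $D$ with $u_e=v_e=0$, so it is zero. This contradicts the independence of $D$.

By Lemma 3.2(b), the flex satisfies a slider at every vertex where an $H_j$ meets $R$.

We claim that each $H_j$ has only one such vertex. Suppose there are sliders $\ell,\ell'$ at two vertices. The square systems $H_j+\ell$ and $H_j+\ell'$ have nonzero stresses $\sigma,\sigma'$. The forced row of a slider involves only lattice columns. So $\sigma\theta$ and $\sigma'\theta$ restrict to $M_1$-stresses of the circuit $H_j$. Hence $\sigma$ and $\sigma'$ are proportional on $H_j$. But they combine its rows into nonzero forms supported at different vertices, a contradiction.

Since $C$ is connected, it follows that $R$ is connected. So all these sliders $\ell_j$ have the same type. By Lemma 3.2(c), each $H_j+\ell_j$ is a double circuit. By Proposition 4.1 it is in class (A), with its core vertex on $R$. Thus $C$ is an inflation of the $\omega$-balanced graph $R$ with parallel loops attached. This core is a sliding graph.

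It remains to count edges. Each $H_j$ has $2n(H_j)-1$ edges, and its flex is determined by its velocity at the attachment vertex. So replacing every $H_j$ by $\ell_j$ turns $C$ into a circuit $C'=R+\ell_1+\dots+\ell_t$ with $2n(C')-|C'|=2n(C)-|C|$.

We may choose the original flex so that $T$ contains the support of every spin of $C$. Every flex of $C'$ then has $u_e=v_e=0$ on the connected graph $R$, and satisfies $\ell_1$. So the flex space is one-dimensional, and $|C'|=2n(C')$. Hence $|C|=2n(C)$, violating count 3. ∎

## 6. Characters of finite order

Valuations were applied to cross-ratios of roots of unity by Gardner and Gritzmann [GG]. We need the following statement.

**Lemma 6.1.** *Let $\zeta$ be a root of unity, and let $a_0,\dots,a_3$ be integers for which the $\zeta^{a_s}$ are distinct. Then the $\zeta^{a_s}$ and the $a_s$ have different cross-ratios.*

*Proof.* Suppose the cross-ratios agree. Translate the $a_s$ and replace $\zeta$ by a power, so that the differences $a_{st}=a_s-a_t$ have greatest common divisor $1$. Let $N\ge4$ be the order of $\zeta$. We first show:

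$(\dagger)$ *No three $a_s$ are congruent modulo a divisor $m$ of $N$ with $\varphi(N/m)<\varphi(N)$.*

Otherwise, translate those three to multiples of $m$. Three of the points $\zeta^{a_s}$ then lie in $\mathbb Q(\zeta^m)$. The cross-ratio is rational, so the fourth does too. Hence $\zeta\in\mathbb Q(\zeta^m)$, contradicting the degrees.

Put $d_{st}=\zeta^{a_s}-\zeta^{a_t}$. For a prime $q$, extend the valuation $\nu_q$ to $\mathbb Q(\zeta)$, with $\nu_q(q)=1$. Then $\nu_q(d_{st})=1/\varphi(q^j)$ if $\zeta^{a_{st}}$ has order $q^j$, and $\nu_q(d_{st})=0$ otherwise.

The nonzero integers $a_{01}a_{23}$, $a_{02}a_{31}$ and $a_{03}a_{12}$ sum to zero. So their $2$-adic valuations are not all equal. Relabel so that
$$\rho=\frac{a_{01}a_{23}}{a_{02}a_{13}}=\frac{d_{01}d_{23}}{d_{02}d_{13}}$$
has $\nu_2(\rho)\ge1$, and so that $\nu_2(d_{01})>0$. The order of $\zeta^{a_{01}}$ is then a power of $2$.

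Suppose an odd prime $q$ divides $N$, and let $m$ be its full power in $N$. Then $m\mid a_{01}$ and $\nu_q(d_{01})=0$. The integer $\nu_q(\rho)$ is at most $1/2$, hence at most $0$. Therefore $m\mid a_{02}a_{13}$. The prime $q$ cannot divide both factors, since the $a_s$ are not all congruent modulo $q$. So $m$ divides one of them, contradicting $(\dagger)$.

Thus $N$ is a power of $2$. By $(\dagger)$ with $m=2$, two of the $a_s$ are even and two are odd. Since $\nu_2(\rho)\ge1$, the pairs of equal parity are $\{0,1\}$ and $\{2,3\}$. So $\nu_2(\rho)\ge2$. But every $\nu_2(d_{st})$ lies in $(0,1]$, which gives $\nu_2(\rho)<2$. ∎

**Proof of the characterization in Theorem 2.** We use the following criterion [MT, §2]; see also [P, CSS]. A periodic framework is infinitesimally ultrarigid if and only if it is infinitesimally rigid with respect to $\mathbb Z^2$ and (1) has rank $2n$ for every $\omega\ne1$ of finite order.

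The first condition is (a), by [MT13, Theorem A]. By Theorem 1 and Lemma 6.1, the second says that $G$ has a $(\ker\omega)$-sparse subgraph with $2n$ edges for every such $\omega$.

Enlarging $\ker\omega$ only strengthens the counts, and $\ker\omega$ lies in a subgroup of prime index. So the second condition is (b). ∎

**Proof of Theorem 3.** The complexified space of motions is the direct sum of its phases. The three trivial motions have phases $1,\chi,\bar\chi$. The first assertion now follows from Theorem 1.

Let $k$ be odd. There are no necklaces, and the vectors in (R2) are nonzero. Consider two loops of a graph in (R2), with character values $\chi,\omega$ and $\chi',\omega'$. Then
$$(\omega\chi-1)(\chi'-\omega')=(\chi-\omega)(\omega'\chi'-1).\tag{9}$$
If both sides vanish, the vectors in (R2) all have the same coordinate equal to zero. The graph is then $\omega\chi$-balanced or $\omega\bar\chi$-balanced, and count 2 covers its inflations.

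Otherwise, apply to (9) the Galois automorphism that squares all $k$th roots of unity, and divide by (9). This gives
$$(\omega\chi+1)(\chi'+\omega')=(\chi+\omega)(\omega'\chi'+1).$$
Adding and subtracting the two equations gives
$$(\omega-\omega')(\chi\chi'-1)=0,\qquad(\omega\omega'-1)(\chi-\chi')=0.$$
So either the two gains agree up to sign, or $\omega=\omega'=1$.

If the second case occurs for some pair, all the loops have type $1$, and the graph is $\omega$-balanced. If not, all gains agree up to sign, and any inflation is a strand for a single loop. ∎

## 7. The algorithm

Condition (a) can be tested in polynomial time [MT13]. We test (b) without factoring integers.

**Lemma 7.1.** *For $K$ of prime index, $K$-sparsity can be tested in polynomial time, using $K$ only through queries "is $\gamma\in K$?" about vectors of polynomial bit length.*

*Proof.* Use bipartite matching to orient the graph with all indegrees at most $2$. If this is impossible, some $F$ has $|F|>2n(F)$, and we reject.

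For a vertex $w$ and a set $D$ of at most two edges, let $F(w,D)$ consist of the edges on directed walks to $w$ that avoid $D$. We claim that every circuit $C$ is one of these polynomially many connected sets.

Put $d=2n(C)-|C|\ge0$. By Section 5, one of the following holds:

- $C$ is balanced and $d\le2$;
- $C$ is $\omega$-balanced and $d\le1$;
- $C$ is an inflation of a sliding graph and $d=0$.

The flexes constructed in Section 3 span a space of dimension $3$, $2$ or $1$, respectively. This space restricts injectively to every subgraph with an edge. In the sliding case, the flex is nonzero at each core vertex. On each strand it is a nonzero isometry with coefficients independent of the interior positions, so it is nonzero at each interior vertex too.

Let $D$ be the set of edges outside $C$ whose head lies in $C$. Then $|D|\le d$. Let $w$ be the head of an edge of $C$. The set $F=F(w,D)$ is a nonempty subset of $C$, and it contains all edges of $C$ entering its vertices. So $|F|\ge2n(F)-d$. It has more than $d$ independent flexes, so it is dependent. Hence $F=C$, proving the claim.

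It remains to test the counts on each candidate $F$. Balance and $\omega$-balance are tested on fundamental cycles.

To recognize inflations of sliding graphs, fix a proposed core vertex $w_0$. A *petal* is one of the following:

- a loop;
- the set of edges meeting a component of $F-i$ that avoids $w_0$, provided this set is an unbalanced strand for a loop at $i$.

Petals can be found by switching along spanning trees. They are nested or edge-disjoint, and each has a well-defined gain direction.

If $F$ inflates a sliding graph with core vertex $w_0$ and direction $\alpha$, then each loop strand splits into balanced pieces and petals of direction $\alpha$. So deleting all petals of that direction leaves an $\omega$-balanced graph. Conversely, if this deletion leaves an $\omega$-balanced graph, replacing the maximal such petals by loops gives a sliding core. We try every $w_0$ and every petal direction. ∎

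The greedy algorithm now tests (b) for a given $K$. Call this procedure $\mathcal A$. Let $T$ be a polynomial bound on its number of queries, independent of $K$. Test all primes $q\le T$ directly, using the $q+1$ subgroups of index $q$.

For a prime $q>T$, define a procedure $\mathcal B(q)$.

1. Run $\mathcal A$, answering yes exactly when $\gamma\in q\mathbb Z^2$.
2. For each $\gamma$ that received the answer no, run $\mathcal A$ on $K_\gamma=\{\gamma':q\mid\det(\gamma,\gamma')\}$.
3. Accept if all these runs accept.

The first run is the true run for every index-$q$ subgroup other than the $K_\gamma$. At least one such subgroup exists, since $q+1>T$. So $\mathcal B(q)$ decides (b) for all subgroups of index $q$. It uses $q$ only through polynomially many queries "does $q$ divide $a$?", where $a$ has polynomial bit length.

Run $\mathcal B$ once, answering yes exactly when $a=0$. Let $N$ be the absolute value of the product of the nonzero integers queried, with all prime factors at most $T$ removed. This run is correct for every prime $q>T$ that does not divide $N$.

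Treat the primes dividing $N$ simultaneously. At a query $a$, use greatest common divisors to write $N=N_1N_2$, where every prime of $N_1$ divides $a$ and no prime of $N_2$ does. Continue with answer yes for $N_1$ and answer no for $N_2$, discarding a factor equal to $1$.

The completed branches correspond to pairwise coprime factors of the original $N$. So there are at most $\log_2N$ of them, and the total time is polynomial. This completes the proof of Theorem 2. ∎

## 8. Proof of Theorem 4

Join vertex $1$ to vertex $2$ by five edges with gains
$$g_1=(N,1),\quad g_2=(1,N+1),\quad g_3=(1,0),\quad g_4=(0,1),\quad g_5=(0,0),$$
where $N$ is a large integer.

**Generic ultrarigidity.** The differences of any four gains generate $\mathbb Z^2$. In particular no four gains are collinear, so the graph is colored-Laman.

For $K$ of prime index, no coset contains four gains. We can therefore choose four edges with at most two gains in each coset. These edges satisfy counts 1 and 2. They do not form an inflation of a sliding graph: they are not $\omega$-balanced, and a loop strand joins an interior vertex to at most two lifts of its base. So (b) holds.

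**A flex for each position.** By affine invariance, take the standard lattice. Let $p\in\mathbb R^2$ be the position of vertex $2$ relative to vertex $1$. Let $z_e(p)$ be the slope of $p+g_e$, and suppose these slopes are finite and distinct. If a Möbius map sends each $z_e$ to $\omega(g_e)$, its coefficients give a nonzero flex of phase $\omega$, as in (5).

For $h$ in the upper half-plane, put $a_e(h)=\arg(h-z_e)/\pi$. Then
$$\frac{z_e-h}{z_e-\bar h}=e^{2\pi \mathrm ia_e}.$$
A character with $\omega(g_e)=e^{2\pi \mathrm i(a_e-a_5)}$ for all $e$ exists exactly when $\Phi(h)=\sum a_e(h)r_e$ lies in $\mathbb Z^2$, where
$$r_1,\dots,r_5=(1,0),\ (0,1),\ (-N,-1),\ (-1,-N-1),\ (N,N+1).$$
Note that $\sum r_e=0$.

Consider the boundary of a large half-disc, with small indentations at the $z_e$. Its image under $\Phi$ approximates the closed polygon with sides $r_e$, taken in the order of the slopes. Whatever that order is, the polygon stays within a bounded distance of a triangle with sides $(-N,0),(0,-N),(N,N)$.

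For large $N$, independently of $p$, the polygon therefore winds around a lattice point. So $\Phi$ attains that point. Hence, for every such $p$, there is a character $\omega$ whose five values $\omega(g_e)$ are projectively equivalent to the five slopes.

**Density.** The five slopes of a generic realization are algebraically independent, because the graph is independent in $M_*$. Their two independent cross-ratios are affine invariants, so they are algebraically independent functions of $p$. Thus every nonempty open set of positions contains a disc $U$ on which the slopes are finite and distinct and the cross-ratio map is injective.

Consider the pairs $(p,\omega)\in U\times(S^1)^2$ for which the $\omega(g_e)$ are projectively equivalent to the $z_e(p)$. They form a semialgebraic set that projects onto $U$ and projects injectively into $(S^1)^2$. Its image in the torus has dimension two, and so has nonempty interior.

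The image therefore contains a character of finite order. This character is not $1$, since its five values are distinct. The corresponding realization in $U$ is not infinitesimally ultrarigid. ∎

## References

- [B] D. I. Bernstein, *Generic symmetry-forced infinitesimal rigidity: translations and rotations*, SIAM J. Appl. Algebra Geom. 6 (2022), 190–215.
- [BS] C. Borcea and I. Streinu, *Liftings and stresses for planar periodic frameworks*, arXiv:1501.03549.
- [CGGR] A. Chatterjee, S. Ghosh, R. Gurjar and R. Raj, *Characterizing and testing principal minor equivalence of matrices*, arXiv:2410.01961.
- [CSS] R. Connelly, J. Shen and A. Smith, *Ball packings with periodic constraints*, Discrete Comput. Geom. 52 (2014).
- [GG] R. Gardner and P. Gritzmann, *Discrete tomography: determination of finite sets by X-rays*, Trans. Amer. Math. Soc. 349 (1997).
- [I] R. Ikeshita, *Infinitesimal rigidity of symmetric frameworks*, Master's thesis, University of Tokyo, 2015.
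- [IT] R. Ikeshita and S. Tanigawa, *Count matroids of group-labeled graphs*, arXiv:1507.01259.
- [Lo] R. Loewy, *Principal minors and diagonal similarity of matrices*, Linear Algebra Appl. 78 (1986), 23–64.
- [LS1] A. La Porta and B. Schulze, *Rigidity of symmetric frameworks with non-free group actions on the vertices*, arXiv:2407.13612.
- [LS2] A. La Porta and B. Schulze, *Generic infinitesimal rigidity for rotational groups in the plane*, arXiv:2410.07931.
- [LY] L. Lovász and Y. Yemini, *On generic rigidity in the plane*, SIAM J. Algebraic Discrete Methods 3 (1982), 91–98.
- [MT] J. Malestein and L. Theran, *Ultrarigid periodic frameworks*, arXiv:1404.2319.
- [MT13] J. Malestein and L. Theran, *Generic combinatorial rigidity of periodic frameworks*, Adv. Math. 233 (2013), 291–331.
- [MT15] J. Malestein and L. Theran, *Frameworks with forced symmetry I: reflections and rotations*, arXiv:1304.0398.
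- [P] S. C. Power, *Polynomials for crystal frameworks and the rigid unit mode spectrum*, Phil. Trans. R. Soc. A 372 (2014).
- [Ro] E. Ross, *Geometric and combinatorial rigidity of periodic frameworks as graphs on the torus*, PhD thesis, York University, 2011.
- [ST] B. Schulze and S. Tanigawa, *Infinitesimal rigidity of symmetric frameworks*, arXiv:1308.6380.
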